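\documentclass[a4paper,11pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\left\langle#1\right\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn}{Notation}

\title{\huge\textsc{Resolvents, bounded transforms and relative $K$-homology}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
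\maketitle

\begin{abstract}
\parindent=0pt
\parskip=2pt
\noindent This note gives a short proof of the theorem of Forsyth, Goffeng, Mesland and Rennie that the bounded transform of a relative unbounded Kasparov module is a relative Kasparov module. The proof covers the graded, equivariant and bivariant statement, under either of their two sets of hypotheses. All three compactness relations come from one lemma, whose only commutator estimate is the resolvent identity.

\noindent The argument also identifies the exact hypothesis. Given the three basic axioms, the theorem holds if and only if $a\D(1+\D^*\D)^{-1}$ is compact for every $a$ in the algebra. An example on the disc shows that this can fail.
\end{abstract}

\parindent=0pt
\parskip=4pt

\section{Introduction}

This note concerns the passage from symmetric operators to cycles in relative $K$-homology. For self-adjoint operators, Baaj and Julg \cite{BJ} showed that the bounded transform turns an unbounded Kasparov module into a bounded one. Baum, Douglas and Taylor \cite{BDT} obtained relative cycles from elliptic operators on manifolds with boundary, and Hilsum \cite{Hilsum} gave an abstract framework for symmetric operators. Forsyth, Goffeng, Mesland and Rennie \cite{FGMR} then introduced relative spectral triples and relative unbounded Kasparov modules for an ideal $J\lhd A$. Their construction of relative classes rests on a bounded transform theorem, and our purpose is to prove that theorem more simply.

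\subsection{The main results}

Roughly, a relative unbounded Kasparov module is a symmetric regular operator $\D$ on a Hilbert module $X_B$ with three properties. It has bounded commutators with a dense subalgebra $\A\subseteq A$, a dense subalgebra $\J\subseteq J$ maps $\Dom(\D^*)$ into $\Dom(\D)$, and $(1+\D^*\D)^{-1/2}$ is locally compact. One further hypothesis is imposed in \cite{FGMR}, in either of two forms, called Conditions 4 and 4$'$. Definition \ref{defn:unbounded} has the details.

\begin{thm*}[The bounded transform theorem, {\cite[Theorem 2.13]{FGMR}}]
Let $(\J\lhd\A,X_B,\D)$ be a $G$-equivariant relative unbounded Kasparov module, defined using either Condition 4 or Condition 4$'$, and put $F=\D(1+\D^*\D)^{-1/2}$. Then
$$
[F,a]_\pm,\qquad j(F-F^*),\qquad j(1-F^2)
$$
are $B$-compact for all $a\in A$ and $j\in J$, and $(X_B,F)$ is a $G$-equivariant relative Kasparov module.
\end{thm*}

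We obtain this as part of Theorem \ref{thm:main}, which says more: in the presence of the three basic properties, the conclusion is \emph{equivalent} to the local compactness of $Q=\D(1+\D^*\D)^{-1}$.

The proof goes as follows. Lemma \ref{lem:key} says that if $a$ intertwines two regular operators, and also their adjoints, up to bounded errors, then it intertwines their bounded transforms up to a compact error, provided that two products of $a$ with resolvent entries are compact. For even elements, the pair $(\D,\D)$ shows that $Fa-aF$ is compact, and the pair $(\D^*,\D)$ shows that $Fj-jF^*$ is compact. Odd elements only introduce a sign. The remaining relations follow by algebra. The only outside results we use are the basic properties of regular operators in \cite{Lance}.

\subsection{The classical setup and earlier proofs}

Let $\D$ be the minimal extension of a Dirac operator on a compact manifold with boundary. Then $(1+\D^*\D)^{-1/2}$ is compact. However, $(1+\D\D^*)^{-1/2}$ is the identity on $\ker(\D^*)$, which is usually infinite dimensional. So the Baaj--Julg theorem does not apply to the self-adjoint operator $\left(\begin{smallmatrix}0&\D^*\\ \D&0\end{smallmatrix}\right)$. The off-diagonal entries of its resolvent are nevertheless compact, and they are the only entries that enter the bounded transform.

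The proof in \cite[Appendix B]{FGMR} expands commutators with $(1+\lambda+\D^*\D)^{-1}$ and examines the resulting terms. Under Condition 4 it treats $[F,a]_\pm b$ and $a[F,b]_\pm$ by different computations, and under Condition 4$'$ it uses another argument. The two relations involving $J$ are quoted from \cite[Theorem 3.2]{Hilsum}.

Kaad and van Suijlekom \cite[Section 2]{KvS} and van den Dungen \cite[Section 2.3]{vdD} have short proofs, also by expansion, that $[F,a]b$ is compact. This gives the commutator condition when $\J=\A$, but Example \ref{eg:disc} shows that the same hypotheses do not give it for general $a\in\A$. Fries \cite[Theorem 3.5]{Fries} proves a relative theorem for higher-order operators on Hilbert spaces. He assumes that $[\D,a](1+\D^*\D)^{-1/2}$ is compact, which does not follow from Condition 4 (Example \ref{eg:four}).

We keep the integral over resolvents, which is due to \cite{BJ}, but never expand its integrand. The integrand is a difference of two operators that are \emph{separately} compact, and its norm is read off from a resolvent identity. This removes the auxiliary factor $b$, the separate integrals for Conditions 4 and 4$'$, and the appeal to Hilsum's theorem.

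Several ingredients are not new. The $2\times2$ matrix above is a standard device \cite{KL}, and is used for half-closed chains in \cite{KvS}. Passing from bounded to compact intertwining errors is familiar from Kucerovsky's connection condition \cite{Kuc}; see \cite{KvS,vdD} for symmetric operators. Lemma \ref{lem:adjoint} is \cite[Lemma 2.1]{Hilsum}, and we include its proof. Finally, the local compactness of $Q$ occurs, in adjoint form, as an intermediate step in the proof of \cite[Lemma B.1]{FGMR}.

\section{Relative Kasparov modules}

We first recall the definitions. We then prove the intertwining lemma, which involves no algebra, grading or group, and deduce the theorem from it.

\begin{notn}
Throughout, $G$ is a compact group and $A$, $B$ are $\Z/2$-graded $G$-$C^*$-algebras, with $A$ separable and $B$ $\sigma$-unital. The ideal $J\lhd A$ is graded and $G$-invariant. We fix a countably generated graded equivariant Hilbert $B$-module $X_B$ with an even equivariant representation of $A$, which may be degenerate and is omitted from the notation. ``Compact'' means $B$-compact. For homogeneous $a\in A$ we write $\eps=\eps(a)=(-1)^{\deg a}$, so that $[T,a]_\pm=Ta-\eps aT$ for odd $T$. In the odd case all gradings are trivial, $\eps=1$, and the requirement that operators be odd is dropped.
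\end{notn}

\subsection{Unbounded and bounded cycles}

\begin{defn}[{\cite[Definition 2.1 and Remark 2.4]{FGMR}}]
\label{defn:unbounded}
Let $\A\subseteq A$ and $\J\subseteq J$ be dense graded $*$-subalgebras with $\J\lhd\A$. Let $\D$ be an odd, $G$-equivariant, symmetric, regular operator on $X_B$. We call $(\J\lhd\A,X_B,\D)$ a \textbf{relative unbounded Kasparov module} if, for all $a\in\A$ and $j\in\J$,
\begin{itemize}
\item[1.] $a\Dom(\D)\subseteq\Dom(\D)$, and $[\D,a]_\pm$ extends to a bounded operator $\delta(a)$;
\item[2.] $j\Dom(\D^*)\subseteq\Dom(\D)$;
\item[3.] $a(1+\D^*\D)^{-1/2}$ is compact;
\end{itemize}
and one of the following holds:
\begin{itemize}
\item[4.] $\ker(\D^*)$ is the range of a projection $P\in\End_B^*(X_B)$, and $a(1-P)(1+\D\D^*)^{-1/2}$ is compact for all $a\in\A$;
\item[4$'$.] there is a sequence $(\phi_k)$ in $\A$ such that $\phi_k\delta(a)\to\delta(a)$ and $\delta(a)\phi_k\to\delta(a)$ in norm for all $a\in\A$.
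\end{itemize}
\end{defn}

\begin{defn}
For an odd, $G$-invariant $F\in\End_B^*(X_B)$, the pair $(X_B,F)$ is a \textbf{relative Kasparov module} if $[F,a]_\pm$, $j(F-F^*)$ and $j(1-F^2)$ are compact for all $a\in A$ and $j\in J$.
\end{defn}

The definition in \cite[Appendix A]{FGMR} only asks for invariance modulo (locally) compact operators. Our $F$ will be exactly invariant.

\subsection{Bounded transforms of regular operators}

For a regular operator $T$ on $X_B$, put
$$
R_T=(1+T^*T)^{-1/2},\qquad F_T=TR_T,\qquad Q_T=T(1+T^*T)^{-1}=F_TR_T .
$$
We use the following facts from \cite[Chapters 9 and 10]{Lance}. The adjoint $T^*$ is regular and $T^{**}=T$. The operator $1+T^*T$ is a bijection $\Dom(T^*T)\to X_B$. The operator $R_T$ is a positive adjointable contraction whose range is the dense submodule $\Dom(T)$. The operator $F_T$ is adjointable, with
$$
F_T^*=F_{T^*},\qquad F_T^*F_T=1-R_T^2 .
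$$
It follows that $F_TR_T^2=F_T-F_TF_T^*F_T=R_{T^*}^2F_T$, and hence $F_Tf(R_T)=f(R_{T^*})F_T$ for $f\in C[0,1]$. In particular
\begin{equation}
\label{eq:Q}
Q_T=R_{T^*}F_T,\qquad Q_T^*=Q_{T^*}.
\end{equation}

\begin{lemma}
\label{lem:key}
Let $S$ and $T$ be regular operators on $X_B$, and let $a\in\End_B^*(X_B)$. Suppose that

1) $a\Dom(S)\subseteq\Dom(T)$ and $a\Dom(S^*)\subseteq\Dom(T^*)$;

2) $Ta-aS$ is bounded on $\Dom(S)$, and $T^*a-aS^*$ is bounded on $\Dom(S^*)$;

3) $Q_Ta$ and $aQ_S$ are compact.

Then $F_Ta-aF_S$ is compact.
\end{lemma}

\begin{proof}
For $s\geq0$ put $\mu=\sqrt{1+s^2}$. Since $(\mu^2+T^*T)R_T^2=1+s^2R_T^2$, we have
\begin{equation}
\label{eq:Qs}
Q_T(s):=T(\mu^2+T^*T)^{-1}=Q_T(1+s^2R_T^2)^{-1}=(1+s^2R_{T^*}^2)^{-1}Q_T,
\end{equation}
and likewise for $S$. By 3), both terms of
$$
K(s):=Q_T(s)a-aQ_S(s)
$$
are compact. They are also norm continuous in $s$.

To estimate $K(s)$, let $\wh T=\left(\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right)$ on $\Dom(T)\oplus\Dom(T^*)$. It is symmetric, so $\|(\wh T+i\mu)\xi\|\geq\mu\|\xi\|$. Moreover $\mu^2+\wh T^2=(\mu^2+T^*T)\oplus(\mu^2+TT^*)$ is bijective. Thus $\wh T+i\mu$ has the inverse $(\wh T-i\mu)(\mu^2+\wh T^2)^{-1}$, whose norm is at most $1/\mu$ and whose lower left entry is $Q_T(s)$. The same holds for $S$. Let $a$ act diagonally. By 1) it maps $\Dom(\wh S)$ into $\Dom(\wh T)$, so
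$$
(\wh T+i\mu)^{-1}a-a(\wh S+i\mu)^{-1}=(\wh T+i\mu)^{-1}\,(a\wh S-\wh Ta)\,(\wh S+i\mu)^{-1}.
$$
By 2) the middle factor on the right is bounded, say by $C$. Taking lower left entries gives $\|K(s)\|\leq C/(1+s^2)$. Hence $\int_0^\infty K(s)\,ds$ converges in norm to a compact operator.

To identify it, use \eqref{eq:Qs} and the functional calculus:
$$
\int_0^NK(s)\,ds=F_T\arctan(NR_T)\,a-aF_S\arctan(NR_S).
$$
For $t\in[0,1]$ we have $0\leq t\,(\frac\pi2-\arctan(Nt))\leq 1/N$. So the uniformly bounded operators $\arctan(NR_T)$ converge to $\frac\pi2$ pointwise on the dense range of $R_T$, and therefore on all of $X_B$. The same holds for $S$. Thus $\int_0^\infty K(s)\,ds=\frac\pi2(F_Ta-aF_S)$.
\end{proof}

\subsection{The bounded transform of relative unbounded Kasparov modules}

In this subsection $(\J\lhd\A,X_B,\D)$ is as in Definition \ref{defn:unbounded}, except that only Conditions 1--3 are assumed. We write $R$, $F$, $Q$ for $R_\D$, $F_\D$, $Q_\D$.

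\begin{lemma}
\label{lem:adjoint}
For homogeneous $a\in\A$, the operator $\delta(a)$ is adjointable, $a$ preserves $\Dom(\D^*)$, and
\begin{equation}
\label{eq:delta}
\D^*a-\eps a\D^*=\delta(a)\quad\text{on }\Dom(\D^*).
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in\Dom(\D)$ and $\eta\in\Dom(\D^*)$,
$$
\ip{\D\xi,a\eta}-\eps\ip{\xi,a\D^*\eta}=\ip{a^*\D\xi-\eps\D a^*\xi,\eta}=\ip{-\eps\delta(a^*)\xi,\eta}.
$$
If $\eta\in\Dom(\D)$, the left side is $\ip{\xi,\delta(a)\eta}$, so $\delta(a)^*=-\eps\delta(a^*)$ by density. For general $\eta\in\Dom(\D^*)$ the display then reads $\ip{\D\xi,a\eta}=\ip{\xi,\eps a\D^*\eta+\delta(a)\eta}$, which is the claim.
\end{proof}

\begin{thm}
\label{thm:main}
Assume Conditions 1--3. Then $(X_B,F)$ is a $G$-equivariant relative Kasparov module for $(J\lhd A,B)$ if and only if
\begin{equation}
\label{eq:star}
a\D(1+\D^*\D)^{-1}\ \text{ is compact for all }a\in\A.\tag{$*$}
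\end{equation}
Each of Conditions 4 and 4$'$ implies \eqref{eq:star}.
\end{thm}

\begin{proof}
Conjugation by $g\in G$ or by the grading respects adjoints and functional calculus. So $F$ is $G$-invariant, and it is odd in the even case. By linearity and density, it suffices to check all compactness statements for homogeneous $a\in\A$ and $j\in\J$. By Condition 3, $Ra=(a^*R)^*$ is compact, and hence so is $Qa=FRa$.

\emph{Sufficiency of \eqref{eq:star}.} Apply Lemma \ref{lem:key} to $a$, with $S=\eps\D$ and $T=\D$. Hypotheses 1) and 2) are Condition 1 and Lemma \ref{lem:adjoint}. Hypothesis 3) asks that $Qa$ and $aQ$ be compact, which they are. Therefore
\begin{equation}
\label{eq:first}
Fa-\eps aF\quad\text{is compact.}
\end{equation}
Now apply the lemma to $j$, with $S=\eps\D^*$ and $T=\D$, where $\eps=\eps(j)$. Hypothesis 1) holds by Condition 2 and the inclusion $\D\subseteq\D^*$. Both operators in 2) are restrictions of $\delta(j)$, by \eqref{eq:delta}. For 3), both $Qj$ and $jQ_{\D^*}=(Qj^*)^*$ are compact. Therefore
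\begin{equation}
\label{eq:second}
Fj-\eps jF^*\quad\text{is compact.}
\end{equation}
Subtracting \eqref{eq:first}, with $a=j$, from \eqref{eq:second} shows that $j(F-F^*)$ is compact. So is
$$
j(1-F^2)=jR^2-j(F-F^*)F .
$$

\emph{Necessity of \eqref{eq:star}.} We have $\eps aQ=FaR-[F,a]_\pm R$, and $aR$ is compact.

\emph{Condition 4 implies \eqref{eq:star}.} The range of $\D$ is orthogonal to $\ker(\D^*)$, so $PQ=0$. By \eqref{eq:Q}, $aQ=a(1-P)R_{\D^*}F$, which is compact.

\emph{Condition 4$'$ implies \eqref{eq:star}.} Since $\D^*Q=1-R^2$, taking adjoints gives $Q^*\D=1-R^2$ on $\Dom(\D)$. The element $c=a^*a\in\A$ is even, so
$$
(aQ)^*(aQ)=Q^*c\D R^2=Q^*\big(\D c-\delta(c)\big)R^2=(1-R^2)cR^2-Q^*\delta(c)R^2 .
$$
Both $cR$ and $\delta(c)R=\lim_k\delta(c)\phi_kR$ are compact by Condition 3. Hence $(aQ)^*(aQ)$ is compact. By the $C^*$-identity in the quotient of $\End_B^*(X_B)$ by the compact operators, so is $aQ$.
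\end{proof}

\begin{rem}
The last step is an abstract Caccioppoli inequality. It uses Condition 4$'$ only through the compactness of $\delta(c)R$, which is the hypothesis appearing in \cite{Fries}.
\end{rem}

\section{Examples}

The relation between Conditions 4 and 4$'$ is left open in the discussion following \cite[Theorem 2.13]{FGMR}. By Theorem \ref{thm:main}, both are sufficient conditions for \eqref{eq:star}. The examples below, which are not needed for the proof, show that \eqref{eq:star} is not automatic and that neither condition implies the other.

\begin{eg}[Conditions 1--3 do not suffice]
\label{eg:disc}
Let $M$ be the open unit disc and $\h=L^2(M)\oplus L^2(M)$, with the first summand even and the second odd. Let $\D_0$ be the closed symmetric operator $\left(\begin{smallmatrix}0&-\partial_z\\ \partial_{\bar z}&0\end{smallmatrix}\right)$ with domain $H^1_0(M,\C^2)$. The holomorphic functions in the even summand form an infinite dimensional closed subspace $V\subseteq\ker(\D_0^*)$. Let $P_V$ be the projection onto it. Put $X=\h\oplus V$, declare the extra copy of $V$ to be odd, and define
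$$
\D(\xi,\eta)=(\D_0\xi+\eta,\,P_V\xi),\qquad a(\xi,\eta)=(a\xi,0),\quad a\in C(\ol M).
$$
Take $\A=C^\infty(\ol M)$ and $\J=C_c^\infty(M)$. The odd operator $\D$ is a bounded self-adjoint perturbation of $\D_0\oplus0$. So Conditions 1, 2 and 3 follow from the Leibniz rule, interior elliptic regularity and Rellich's lemma, respectively.

For $\eta\in V$ we have $\D(0,\eta)=(\eta,0)$ and $\D^*(\eta,0)=(0,\eta)$. Hence $Q(0,\eta)=\frac12(\eta,0)$, and $aQ$ is not compact when $a$ is the constant function $1$. By Theorem \ref{thm:main}, $(X,F)$ is not a relative Fredholm module.
\end{eg}

\begin{eg}[Condition 4 without 4$'$]
\label{eg:four}
Let $\D_0$ be self-adjoint with compact resolvent on an infinite dimensional Hilbert space $\h$. Let $\D=\left(\begin{smallmatrix}\D_0&1\\1&0\end{smallmatrix}\right)$ on $\h\oplus\h$, and let $A=J=\C$ act through the projection $p$ onto the first summand. Conditions 1--4 hold, because $\D$ is self-adjoint with domain $\Dom(\D_0)\oplus\h$. Here $\delta(p)$ is unitary and $R$ is not compact. So $\delta(p)R$ is not compact, and Condition 4$'$ fails.
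\end{eg}

\begin{eg}[Condition 4$'$ without 4]
Let $X_B=B=C[0,1]$, let $A=J=\C$ act by scalars, and let $\D$ be multiplication by $\max(0,2t-1)$. All adjointable operators on $X_B$ are compact and $\delta=0$, so Conditions 1--3 and 4$'$ hold. The kernel $C_0[0,\frac12)$ is not complemented, so Condition 4 fails.
\end{eg}

\end{document}
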